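\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\RHom}{R\mathcal{H}om}
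\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Atomic sheaves on Gushel--Mukai moduli spaces]{Atomic sheaves on Gushel--Mukai moduli spaces via Grothendieck--Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Guo and Liu concerns two series of Lagrangians, indexed by coprime integers $a,b$, in the Bridgeland moduli spaces of Gushel--Mukai fourfolds and sixfolds. It asserts that their structure sheaves are $1$-obstructed and atomic, respectively. We show that this is false as stated, and give a short proof of a corrected version:

(1) both assertions hold for all $a,b$ if the structure sheaf is replaced by a numerical square root of the canonical bundle, which always exists;

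(2) for the structure sheaf itself, both hold when $a^2+b^2\leq 2$, and both fail for every other pair.

The main tool is a Grothendieck--Riemann--Roch computation of the canonical class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Few sheaves on a higher-dimensional hyper-K\"ahler manifold deform as freely as simple sheaves on a K3 surface do. Markman \cite{Mar24} and Beckmann \cite{Bec25} singled out two classes that come close. A sheaf is \emph{$1$-obstructed} if it deforms to first order exactly along a hyperplane in the second Hochschild cohomology, and \emph{atomic} if its Mukai vector has the analogous property. Line bundles on Lagrangians are a basic source of examples. Guo and Liu \cite{GL} proposed to find such examples in arbitrarily large dimension by means of Gushel--Mukai (GM) varieties. In this paper, we give a direct approach to their main theorem, which also shows that its statement has to be corrected.

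\subsection{Lagrangians in Bridgeland moduli spaces}\label{subsec-intro}

Let $X$ be a GM fourfold or sixfold with Kuznetsov component $\Ku(X)$. Fix coprime integers $a,b$ and a generic $\sigma_X\in\Stab^\circ(\Ku(X))$, and set
\[n:=a^2+b^2+1,\qquad M:=M^X_{\sigma_X}(a,b).\]
The moduli space $M$ is a projective hyper-K\"ahler manifold of dimension $2n$ (see Section \ref{sec-pre} for the notation). It carries the following Lagrangians.

\begin{enumerate}
\item The fixed locus $i\colon F\hookrightarrow M$ of the natural anti-symplectic involution $\tau$, see \cite{PPZ23}.
\item The finite unramified morphism $r\colon L:=M^Y_{\sigma_Y}(a,b)\to M$ of \cite{FGLZ}, where $\sigma_Y$ is Serre-invariant and either
\begin{enumerate}
\item $X$ is a general fourfold or a very general sixfold, and $Y\subset X$ is a general hyperplane section, or
\item $X$ is a very general fourfold, and $Y\supset X$ is a general GM fivefold.
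\end{enumerate}
\end{enumerate}

According to \cite[Theorem 1.1]{GL}, the sheaf $i_*\oh_F$ is $1$-obstructed and the sheaf $r_*\oh_L$ is atomic. Our first theorem is the version that holds for all $X,Y,a,b$ as above.

\begin{theorem}\label{thm-main}
Let $a,b$ be coprime integers.
\begin{enumerate}[label=(\roman*)]
\item In situation (1), there is a line bundle $N$ on $F$ with $2c_1(N)=K_F$ in $\rH^2(F,\QQ)$. For every such $N$, the sheaf $i_*N$ is $1$-obstructed.
\item In situation (2), there is a line bundle $N$ on $L$ with $2c_1(N)=K_L$ in $\rH^2(L,\QQ)$. For every such $N$, the sheaf $r_*N$ is atomic.
\end{enumerate}
\end{theorem}

The second theorem determines when the line bundle can be dropped.

\begin{theorem}\label{thm-sharp}
Let $a,b$ be coprime integers.
\begin{enumerate}[label=(\roman*)]
\item If $a^2+b^2\leq 2$, then $i_*\oh_F$ is $1$-obstructed and $r_*\oh_L$ is atomic.
\item If $a^2+b^2>2$, then $r_*\oh_L$ is not atomic. For very general $X$, the sheaf $i_*\oh_F$ is neither atomic nor $1$-obstructed.
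\end{enumerate}
\end{theorem}

Thus \cite[Theorem 1.1]{GL} cannot be proved as stated: both of its parts fail whenever $\dim M>6$.

\subsection{The canonical class}

Up to an \'etale double cover, each Lagrangian above is a moduli space $L$ of stable objects on a GM threefold $Y$. We read off two facts from the Chern character of the universal family on $L\times Y$.

First, the image of $\rH^2(M,\QQ)$ in $\rH^2(L,\QQ)$ is spanned by one ample class $\ell$. Second, the even cohomology of $Y$ contributes nothing to $K_L$, because the Euler form of $\Ku(Y)$ is symmetric. What remains comes from $\rH^3(Y,\ZZ)\cong\ZZ^{20}$:
\[K_L=2\theta,\qquad \theta=\sum_{j=1}^{10}y_jx_j,\qquad x_j,y_j\in\rH^1(L,\ZZ).\]
The factor $2$ provides the line bundles in Theorem \ref{thm-main}. The proof of that theorem treats all situations at once. It needs no comparison of Bayer--Macr\`i divisors, no relative stability conditions, and no reduction to very general $X$.

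The same formula gives $K_L^{11}=0$. For $n\geq 11$, the class $K_L$ is therefore not a non-zero multiple of $\ell$. Since $K_L$ turns out to be non-zero, this rules out the atomicity of the structure sheaf. The only other case of Theorem \ref{thm-sharp}(ii) is $n=6$, which we treat separately.

\subsection{Earlier work}

The closest precursor of our formula is in the work of Li, Lin, Pertusi, and Zhao. They suggest that, for GM threefolds, the fibers of the Abel--Jacobi map have numerically trivial canonical class (see the discussion before \cite[Question 8.11]{LLPZ}). We also borrow their induction by extensions.

The atomicity criterion in Proposition \ref{prop-atomic} is a variant of \cite[Theorem 1.8]{Bec25}. Guo and Liu already observed that twisting by a line bundle can restore atomicity, and used this for cubic fourfolds \cite[Remark 4.12, Section 7.2]{GL}. The idea of testing rational powers of the canonical bundle for $1$-obstructedness, in particular on fixed loci, is Markman's \cite{Mar24}. The role of the half-canonical class in Poisson deformations is known from \cite{BGP,BGKP}, and the proof of Proposition \ref{prop-1obs} is an explicit form of that mechanism. For $n\leq 3$, atomicity comes down to known canonical bundle formulas for EPW varieties (cf.~\cite{Bec25,GL,Riz}). No result of \cite{GL} is used in our proofs.

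\subsection*{Plan of the paper}

Section \ref{sec-pre} collects the known facts about $M$, $F$, and $L$. Section \ref{sec-divisor} contains the Grothendieck--Riemann--Roch computation. In Section \ref{sec-criteria}, we prove two criteria and deduce Theorem \ref{thm-main}. Theorem \ref{thm-sharp} is proved in Section \ref{sec-structure}. In Section \ref{sec-discussion}, we locate the step of \cite{GL} that fails.

\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$, and all functors are derived. Identities between cohomology classes, including the canonical class $K$, are meant with rational coefficients.
\item The varieties $F$ and $L$ are not assumed to be connected.
\item We write $p\colon S\times Y\to S$ for the projection, $\int_Y$ for $p_*$ on cohomology, and $\RHom_p$ for $p_*\RHom$. Numerical classes are identified with their Chern characters.
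\item The Mukai vector of a sheaf $E$ on $M$ is $\sv(E)=\ch(E)\sqrt{\td_M}$.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

In this section, we state the results on GM varieties that will be used.

\subsection{Threefolds}\label{subsec-3fold}

Let $Y$ be a GM threefold. Its even cohomology has rank $4$, and its odd cohomology is $\rH^3(Y,\ZZ)\cong\ZZ^{20}$ \cite{DK19}. We have $\Db(Y)=\langle\Ku(Y),\oh_Y,\cU_Y^\vee\rangle$, where $\cU_Y$ is the tautological bundle of rank two. The following facts can be found in \cite{KP18,PPZ23,FGLZ}.

\begin{itemize}
\item $\Knum(\Ku(Y))=\ZZ\lambda_1\oplus\ZZ\lambda_2$, and $\chi(u,w)=-u\cdot w$ for the standard dot product in this basis.
\item The Serre functor of $\Ku(Y)$ is $T[2]$, where the involution $T$ is given in terms of left mutations by $T\cong\mathbf{L}_{\oh_Y}\mathbf{L}_{\cU_Y^\vee}(-\otimes\oh_Y(1))[-1]$. It fixes $\lambda_1$ and $\lambda_2$.
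\item For a Serre-invariant stability condition $\sigma_Y$, the functor $T$ preserves stable objects and their phases $\phi$. The central charge identifies $\Knum(\Ku(Y))_{\mathbb{R}}$ with $\CC$, so semistable objects of primitive class are stable.
\item For primitive $v=a\lambda_1+b\lambda_2$, the moduli space $M^Y(v)=M^Y_{\sigma_Y}(a,b)$ is non-empty. For general $Y$, it is smooth and projective of pure dimension $v\cdot v+1$ \cite[Theorem 1.3]{PPZ23}.
\end{itemize}

\subsection{Fourfolds and sixfolds}\label{subsec-4fold}

The Mukai lattice of $\Ku(X)$ contains canonical classes $\Lambda_1,\Lambda_2$ with $\chi(\Lambda_j,\Lambda_k)=-2\delta_{jk}$, and $M$ parametrizes stable objects of class $a\Lambda_1+b\Lambda_2$. By \cite[Theorems 1.5 and 1.7]{PPZ22}, $M$ is of $\mathrm{K3}^{[n]}$-type, and the Mukai map
\[\mu\colon(a\Lambda_1+b\Lambda_2)^\perp\to\rH^2(M,\ZZ),\qquad x\mapsto\frac1m\Big[\int_X\ch(x)^\vee\ch(\cF)\td_X\Big]_2\]
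is an isometry for the Beauville--Bogomolov--Fujiki form $q$. Here $\cF$ is a quasi-universal family of similitude $m$. The class $h:=\pm\mu(b\Lambda_1-a\Lambda_2)$ has square $2(n-1)$ and divisibility $n-1$.

The involution $\tau^*$ fixes $h$ and acts by $-1$ on $h^\perp\subset\rH^2(M,\QQ)$ (\cite[Proposition 5.16]{PPZ22}, \cite[Proposition 5.7, Remark 5.8]{BP23}). Since invariant ample classes exist, we may choose the sign so that $h$ is ample.

\subsection{A common description of the Lagrangians}\label{subsec-setup}

In every situation of Section \ref{subsec-intro}, the following holds.

\begin{itemize}
\item[$(\ast)$] There are a GM \emph{threefold} $Y$ and a Fourier--Mukai functor $\Phi\colon\Ku(Y)\to\Ku(X)$ with $\Phi(\lambda_k)=\Lambda_k$ for $k=1,2$. For $v=a\lambda_1+b\lambda_2$, the space $L=M^Y(v)$ is smooth and projective of pure dimension $n$, and $\Phi$ induces a finite unramified morphism $r\colon L\to M$.
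\end{itemize}

In situation (2), this is how $r$ is constructed in \cite[Theorem 5.4]{FGLZ}. If $Y$ is a fivefold, we replace it by a general threefold with an equivalent Kuznetsov component \cite[Theorem 1.6]{KP23}.

In situation (1), it is the description of the fixed locus in \cite[Theorem 1.8(2), Section 8]{PPZ23}. Up to an equivalence of Kuznetsov components, $X$ is a special GM fourfold with branch divisor $Y$. Then $r$ is an \'etale double cover of $F$, whose covering involution is induced by $T$. For very general $X$, the same $Y$ serves for all $(a,b)$. Conversely, for a general threefold $Y$, the space $M^Y(v)$ arises in this way from the special fourfold branched along $Y$.

From now on, $Y$, $L$, and $r$ are as in $(\ast)$, and $\ell:=r^*h$ is the induced ample class.

\section{Divisor classes on Bridgeland moduli spaces}\label{sec-divisor}

In this section, we compute $r^*$ in degree two and the canonical class of $L$.

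\begin{lemma}\label{lem-grr}
Let $S$ be smooth and projective, and let $\cE\in\Db(S\times Y)$ be a family of objects of $\Ku(Y)$ of class $v$. Then
\[\ch(\cE)\equiv 1\otimes v+\gamma+D_1\otimes\lambda_1+D_2\otimes\lambda_2\mod\rH^{\geq3}(S)\otimes\rH^*(Y),\]
where $D_k\in\rH^2(S,\QQ)$, and $\gamma\in\rH^1(S,\ZZ)\otimes\rH^3(Y,\ZZ)$ has Hodge type $(2,2)$. If $\cE'$ is a second family, with invariants $v',\gamma',D'$, then
\begin{equation}\label{eq-grr}
c_1\big(\RHom_p(\cE',\cE)\big)=\int_Y\gamma'\gamma+v\cdot D'-v'\cdot D,\qquad D=(D_1,D_2).
\end{equation}
\end{lemma}

\begin{proof}
The only K\"unneth component of $\ch(\cE)$ of degree one on $S$ has bidegree $(1,3)$. As $\rH^1(Y)=0$, it is a K\"unneth component of $-c_2(\cE)$, so it is integral of type $(2,2)$.

For $G=\oh_Y$ and $G=\cU_Y^\vee$, we have $\RHom_p(G,\cE)=0$. The common kernel of the two functionals $\chi(G,-)$ on $\rH^{\mathrm{even}}(Y,\QQ)$ is $\langle\lambda_1,\lambda_2\rangle$. By Grothendieck--Riemann--Roch, the component of degree two on $S$ therefore lies in $\rH^2(S)\otimes\langle\lambda_1,\lambda_2\rangle$.

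Finally, $\ch(\cE'^\vee)\equiv1\otimes v'^\vee+\gamma'-\sum_kD'_k\otimes\lambda_k^\vee$. The degree two part of $\int_Y\ch(\cE'^\vee)\ch(\cE)\td_Y$ is thus
\[\int_Y\gamma'\gamma+\sum_k\chi(v',\lambda_k)D_k-\sum_k\chi(\lambda_k,v)D'_k,\]
which is \eqref{eq-grr}.
\end{proof}

Twisting $\cE$ by a line bundle on $S$ changes neither $\gamma$ nor $bD_1-aD_2$. Since $\chi(-,v)$ takes the value $1$, there is a universal family $\cE$ on $L\times Y$. Let $\gamma,D_1,D_2$ be its invariants. Choose a basis $e_j,f_j$ of $\rH^3(Y,\ZZ)$ which is symplectic, with $\int_Ye_jf_j=1$, and write
\[\gamma=\sum_{j=1}^{10}(x_j\otimes e_j+y_j\otimes f_j),\qquad\theta:=\sum_{j=1}^{10}y_jx_j\in\rH^2(L,\ZZ).\]

\begin{proposition}\label{prop-key}
We have
\begin{enumerate}
\item $r^*(h^\perp)=0$ and $\ell=\pm2(bD_1-aD_2)$, and
\item $K_L=\int_Y\gamma^2=2\theta$ and $\theta^{11}=0$.
\end{enumerate}
In particular, the ample class $\ell$ depends only on $Y$ and $v$.
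\end{proposition}

\begin{proof}
The pull-back of $\cF$ to $L\times X$ is $\Phi(\cE)$ tensored with a rank $m$ bundle from $L$. So for $x\in(a\Lambda_1+b\Lambda_2)^\perp$, Lemma \ref{lem-grr} gives
\[r^*\mu(x)=\chi(x,\Lambda_1)D_1+\chi(x,\Lambda_2)D_2.\]
Since $h^\perp$ is spanned by $\mu(\langle\Lambda_1,\Lambda_2\rangle^\perp)$, this proves (1).

Let $[E]\in L$. By stability and Serre duality, $\Ext^k(E,E)=0$ for $k\notin\{0,1,2\}$. We have $\Hom(E,E)=\CC$, $\dim\Ext^1(E,E)=n$, and $\chi(E,E)=1-n$. Hence
\begin{equation}\label{eq-ext2}
\Hom(E,TE)^\vee=\Ext^2(E,E)=0.
\end{equation}
The cohomology sheaves of $\RHom_p(\cE,\cE)$ are therefore $\oh_L$ in degree $0$ and $\cT_L$ in degree $1$, so its first Chern class is $K_L$. Now \eqref{eq-grr} gives $K_L=\int_Y\gamma^2=2\theta$. Each of the ten summands of $\theta$ has square zero, so $\theta^{11}=0$.
\end{proof}

By \eqref{eq-ext2}, the involution $\iota$ of $L$ induced by $T$ has no fixed points.

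\begin{lemma}\label{lem-root}
The involution $\iota$ preserves $\theta$ and $\ell$. The class $K_L/2$ is the class of a line bundle on $L$, and in situation (1), $K_F/2$ is the class of a line bundle on $F$.
\end{lemma}

\begin{proof}
The families $(\iota\times\mathrm{id})^*\cE$ and $T(\cE)$ differ by a line bundle from $L$. Tensoring with $\oh_Y(1)$ and the two mutations act trivially on $\rH^3(Y)$, so $T$ acts there by $-1$. It also fixes $\lambda_1,\lambda_2$. Thus $\iota^*$ changes the sign of all $x_j,y_j$ and fixes $bD_1-aD_2$. This proves the first statement.

By the Lefschetz $(1,1)$-theorem, it remains to see that $K_L/2$ and $K_F/2$ come from integral classes. For $L$, this class is $\theta$. For $F=L/\iota$, let $\ZZ^-$ be the rank one local system defined by the trace sequence
\[0\to\ZZ^-\to r_*\ZZ\to\ZZ\to0.\]
The anti-invariant classes $x_j,y_j$ have trace zero in the torsion-free group $\rH^1(F,\ZZ)$. So they come from classes $\bar x_j,\bar y_j\in\rH^1(F,\ZZ^-)$. Since $\ZZ^-\otimes\ZZ^-\cong\ZZ$, we get a class $\sum_j\bar y_j\bar x_j\in\rH^2(F,\ZZ)$. It pulls back to $\theta$, so rationally it equals $K_F/2$.
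\end{proof}

\section{Atomic and 1-obstructed sheaves}\label{sec-criteria}

In this section, we prove one criterion for each of the two notions, and then Theorem \ref{thm-main}.

\subsection{Recollections}

Let $\widetilde{\rH}=\QQ\alpha\oplus\rH^2(M,\QQ)\oplus\QQ\beta$ be the extended Mukai lattice, in which $\alpha,\beta$ span a hyperbolic plane. Cup product $e_\omega$ with a non-isotropic class $\omega\in\rH^2(M,\QQ)$ belongs to an $\mathfrak{sl}_2$-triple $(e_\omega,\mathsf{h},f_\omega)$, where $\mathsf{h}$ acts on $\rH^k(M)$ by $k-2n$. By \cite{LL97,Ver96}, these triples generate a Lie algebra $\mathfrak{g}\cong\mathfrak{so}(\widetilde{\rH})$. On the three summands of $\widetilde{\rH}$, the operator $\mathsf{h}$ has weights $-2,0,2$, and
\[e_\omega(\alpha)=\omega,\qquad e_\omega(\lambda)=q(\omega,\lambda)\beta\quad(\lambda\in\rH^2(M,\QQ)),\qquad e_\omega(\beta)=0.\]
A sheaf $E$ is \emph{atomic} if $\Ann(\sv(E))=\Ann(\tilde v)$ in $\mathfrak{g}$ for some $0\neq\tilde v\in\widetilde{\rH}$. It is \emph{$1$-obstructed} if the evaluation map
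\[\chi_E\colon\mathrm{HH}^2(M)\cong\rH^2(M,\oh_M)\oplus\rH^1(M,\cT_M)\oplus\CC\pi\to\Ext^2(E,E)\]
has rank one, where $\pi$ is the Poisson bivector. Every $1$-obstructed sheaf is atomic \cite[Theorem 1.3]{Bec25}.

We use the standard interpretation of $\chi_E$ (\cite[Proposition 6.1]{Tod09}, \cite[Theorem 1.1]{Low08}; see also \cite[Section 1.1]{Mar24}). On $\rH^2(M,\oh_M)$, it is the product with $\mathrm{id}_E$. A class $\xi+c\pi$, with $\xi$ represented by a \v{C}ech cocycle $\xi_{jk}$, defines a sheaf of algebras over $\CC[\epsilon]/(\epsilon^2)$. Locally this sheaf is $\oh_M[\epsilon]$ with the product
\[f*g=fg+\tfrac{c}{2}\,\epsilon\,\pi(df,dg),\]
and the gluing maps are $1+\epsilon\xi_{jk}$. Then $\chi_E(\xi+c\pi)=0$ if and only if $E$ extends to a module over this sheaf that is flat over $\CC[\epsilon]/(\epsilon^2)$. Signs and normalizing constants will play no role.

\subsection{A criterion for atomicity}

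\begin{proposition}\label{prop-atomic}
Let $N$ be a line bundle on $L$ and $\delta:=c_1(N)-K_L/2$. Then $\sv(r_*N)=r_*e^\delta$. Moreover, $r_*N$ is atomic if and only if $r_*e^{\delta-t\ell}=r_*1$ for some $t\in\QQ$.
\end{proposition}

\begin{proof}
As $r$ is a Lagrangian immersion, its normal bundle is $\Omega_L$. Hence $r^*\td_M=\td_L^2e^{K_L}$, and Grothendieck--Riemann--Roch gives $\sv:=\sv(r_*N)=r_*e^\delta$.

We claim that $\Ann(r_*1)=\Ann(h)$. Put $V:=\QQ\alpha\oplus h^\perp\oplus\QQ\beta$. Then $\Ann(h)=\mathfrak{so}(V)$ is generated by the $e_\omega,f_\omega$ with $\omega\in h^\perp$ non-isotropic. By Proposition \ref{prop-key}(1), such an $e_\omega$ kills $r_*1$. So does $f_\omega$, because $r_*1$ has weight zero. The subalgebra $\mathfrak{so}(V)$ is maximal, since $\mathfrak{g}/\mathfrak{so}(V)\cong V$ is an irreducible $\mathfrak{so}(V)$-module. As $e_h(r_*1)\neq0$, the claim follows.

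If $r_*e^{\delta-t\ell}=r_*1$, then $\sv=\exp(te_h)(r_*1)$. Thus $\Ann(\sv)=\Ann(\exp(te_h)h)$, and $r_*N$ is atomic.

Conversely, suppose $\Ann(\sv)=\Ann(\tilde v)$ with $\tilde v=x\alpha+\lambda+y\beta$. For $\omega\in h^\perp$ we have $e_\omega\sv=0$, so $x\omega+q(\omega,\lambda)\beta=0$. Therefore $x=0$ and $\lambda\in\QQ h$. Since $e_h\sv\neq0$, we have $\lambda\neq0$. After rescaling, $\tilde v=\exp(te_h)h$ for some $t\in\QQ$. The annihilator of $\exp(-te_h)\sv=r_*e^{\delta-t\ell}$ is then $\Ann(h)$, which contains $\mathsf{h}$. So this class equals its component of degree $2n$, which is $r_*1$.
\end{proof}

\subsection{A criterion for 1-obstructedness}

\begin{proposition}\label{prop-1obs}
Let $N$ be a line bundle on $F$ such that $c_1(N)-K_F/2=t\,h|_F$ for some $t\in\QQ$. Then $E:=i_*N$ is $1$-obstructed.
\end{proposition}

\begin{proof}
The involution splits $\cT_M|_F$ into its $+1$ and $-1$ eigenbundles $\cT_F$ and $\cN$. Since $\pi$ is anti-invariant, $\pi|_F$ lies in $\cT_F\otimes\cN$ and identifies $\Omega_F$ with $\cN$. For the same reason,
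\[\rH^1(M,\cT_M)=\rH^1(M,\cT_M)^\tau\oplus\CC\,\pi(h).\]

\emph{Step 1: $\rH^2(M,\oh_M)\subset\ker\chi_E$.} This group acts on $E$ through its restriction to $F$. The restriction vanishes because the group is anti-invariant.

\emph{Step 2: $\rH^1(M,\cT_M)^\tau\subset\ker\chi_E$ and $\chi_E(\pi(h))\neq0$.} If $\xi$ is invariant, then $\xi|_F$ lies in $\rH^1(F,\cT_F)$, so $F$ deforms along $\xi$. The obstruction to extending $N$ is
\[\xi|_F\lrcorner\,c_1(N)=\tfrac12\,\xi|_F\lrcorner K_F+t\,(\xi\lrcorner h)|_F\in\rH^2(F,\oh_F).\]
The first term vanishes because the canonical bundle always extends, and the second vanishes as in Step 1.

On the other hand, the image of $\pi(h)$ in $\rH^1(F,\cN)\cong\rH^1(F,\Omega_F)$ is $h|_F\neq0$, so $F$ does not deform along $\pi(h)$. Neither does $E$: a flat deformation of $E$ is locally cyclic, so its annihilator would define a flat deformation of $F$.

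\emph{Step 3: $\xi+\pi\in\ker\chi_E$ for some $\xi\in\rH^1(M,\cT_M)$.} A local frame $e$ of $N$ and a local volume form $\nu$ on $F$ determine, for each vector field $x$ on $F$, the operator
\[\partial_x(ge):=\big(x(g)+\tfrac12g\operatorname{div}_\nu x\big)e.\]
It satisfies
\begin{equation}\label{eq-half}
\partial_x(gs)=g\,\partial_xs+x(g)s,\qquad\partial_{gx}s=g\,\partial_xs+\tfrac12x(g)s.
\end{equation}
Adding a $1$-form to $\partial$ preserves \eqref{eq-half}. Replacing $(e,\nu)$ by $(ue,w\nu)$ adds the form $\frac12d\log w-d\log u$.

Choose such operators $\partial^j$ for a sufficiently fine cover of $M$ by $\tau$-invariant affine open sets. The cocycle $\partial^k-\partial^j$ represents a multiple of $c_1(N)-K_F/2$, hence of $h|_F$. By averaging, the same multiple of $h$ is represented by a cocycle $\eta_{jk}$ of invariant $1$-forms on $M$. After adding $1$-forms to the $\partial^j$, we may assume that $\partial^k-\partial^j=\eta_{jk}|_F$.

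For a local function $f$ on $M$, let $x_f$ be the $\cT_F$-component of $\pi(df,-)|_F$. Then
\[x_{fg}=fx_g+gx_f,\qquad\pi(df,dg)|_F=x_f(g)-x_g(f).\]
Together with \eqref{eq-half}, this gives
\[f\,\partial^j_{x_g}s+\partial^j_{x_f}(gs)-\partial^j_{x_{fg}}s=\tfrac12\big(x_f(g)-x_g(f)\big)s=\tfrac12\pi(df,dg)s.\]
In other words, $f*_js:=fs+\epsilon\,\partial^j_{x_f}s$ makes $E[\epsilon]$ a module over $(\oh_M[\epsilon],*)$ on the $j$-th open set, with $c=1$.

Set $\xi_{jk}:=\pi(-,\eta_{jk})$. The invariant form $\eta_{jk}$ vanishes on $\cN$, so $\eta_{jk}(x_f)=\xi_{jk}(f)|_F$. Hence $f*_ks=(f+\epsilon\,\xi_{jk}(f))*_js$, and the local modules glue to a flat deformation of $E$ along $\xi+\pi$.

The three steps show that $\ker\chi_E$ has codimension exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The line bundles exist by Lemma \ref{lem-root}. Apply Propositions \ref{prop-1obs} and \ref{prop-atomic} with $t=0$.
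\end{proof}

\section{Structure sheaves of the Lagrangians}\label{sec-structure}

In this section, we prove Theorem \ref{thm-sharp}. Since $a,b$ are coprime, either $n\in\{2,3,6\}$ or $n\geq11$.

\subsection{Double EPW sextics and cubes}

We need the following known facts. Polarized manifolds of $\mathrm{K3}^{[2]}$-type and degree $2$ have an irreducible moduli space, and so do those of $\mathrm{K3}^{[3]}$-type, degree $4$, and divisibility $2$ \cite{Apo14}. The general members are double EPW sextics \cite{OG06} and double EPW cubes \cite{IKKR19}, respectively. Their covering involutions fix $h$ and act by $-1$ on $h^\perp$. The canonical classes of the fixed loci are $3h$ and $2h$, respectively (\cite[Theorem 5.2]{DK20}, \cite[Theorem 1.1]{Riz}).

\begin{lemma}\label{lem-epw}
If $n=2$, then $K_F=3h|_F$ and $K_L=3\ell$. If $n=3$, then $K_F=2h|_F$ and $K_L=2\ell$.
\end{lemma}

\begin{proof}
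The local deformation space of $(M,h)$ is smooth with tangent space $\rH^1(M,\cT_M)^\tau$, so $\tau$ acts trivially on it. Thus $\tau$ extends to all fibers of the universal family, and the fixed loci form a smooth proper family. An automorphism of a manifold of $\mathrm{K3}^{[n]}$-type is determined by its action on $\rH^2$, so on a general fiber this extension is the EPW covering involution. The formulas for $K_F$ follow.

In all situations, $L$ is an \'etale cover of such a fixed locus by Section \ref{subsec-setup}. Since $\ell$ depends only on $Y$ and $v$, we obtain the formulas for $K_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(i)]
By Lemma \ref{lem-epw}, Propositions \ref{prop-1obs} and \ref{prop-atomic} apply to the trivial line bundle, with $t=-3/2$ for $n=2$ and $t=-1$ for $n=3$.
\end{proof}

\subsection{Non-vanishing of the canonical class}

For the rest of this section, we are either in situation (2), or in situation (1) with $X$ very general. By Section \ref{subsec-setup}, the preceding results then apply also to the surfaces $M^Y(\pm\lambda_1)$ and $M^Y(\pm\lambda_2)$.

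The stability statement in the next lemma is \cite[Lemma 2.12]{LLPZ}. We include its short proof.

\begin{lemma}\label{lem-ext}
Let $A,B\in\Ku(Y)$ be stable objects with $0<\phi(B)-\phi(A)<1$, whose classes $u,w$ form a basis of $\Knum(\Ku(Y))$. Then $\Ext^k(B,A)=0$ for $k\neq1,2$, and
\[\dim\Ext^1(B,A)=u\cdot w+\dim\Hom(A,TB).\]
Moreover, every non-split extension $A\to E\to B$ is stable.
\end{lemma}

\begin{proof}
The statements on $\Ext$ groups follow from $\Ext^k(B,A)=\Hom(A,TB[2-k])^\vee$, a comparison of phases, and $\chi(B,A)=-u\cdot w$.

The Harder--Narasimhan factors of $E$ have phases in $[\phi(A),\phi(B)]$, so their classes are non-negative integral combinations of $u$ and $w$. If $E$ is not semistable, the first factor $B'$ is therefore stable of class $w$. As $\Hom(B',A)=0$, the composition $B'\to E\to B$ is non-zero, hence an isomorphism. This splits the extension. So a non-split $E$ is semistable, and it is stable because $u+w$ is primitive.
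\end{proof}

\begin{proposition}\label{prop-positive}
If $n>3$, then $\int_L\theta\,\ell^{n-1}>0$.
\end{proposition}

\begin{proof}
Let $C\to L$ be a morphism from a smooth connected projective curve, and let $\gamma_C$ be the pull-back of $\gamma$. Since $\rH^3(C)=\rH^5(Y)=0$, this is a primitive real $(2,2)$-class on the fourfold $C\times Y$. By the Hodge--Riemann relations,
\[2\,\theta\cdot C=\int_{C\times Y}\gamma_C^2\geq0,\]
with equality only if $\gamma_C=0$. So $\theta$ is nef. A non-zero nef class has positive degree by the Hodge index theorem. It therefore suffices to prove the following claim.

\emph{For every primitive $v$ with $v\cdot v\neq2$, there is a family of stable objects of class $v$ with $\gamma\neq0$ over a smooth connected projective curve $C$.}

We use induction on $v\cdot v$. If $v\cdot v=1$, the canonical class of $M^Y(v)$ is ample by Lemma \ref{lem-epw}, so any smooth curve in this surface will do.

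Let $v\cdot v>2$. Changing the signs of $\lambda_1,\lambda_2$, we may assume $a,b>0$. The Farey neighbors of $v$ form a basis $u,w$ of the lattice, lie in the closed first quadrant, and satisfy $v=u+w$. Since $v\neq\lambda_1+\lambda_2$, we have $u\cdot w>0$. Two vectors of square $2$ never form a basis, so the induction hypothesis applies to one of $u,w$. For the other one, take a constant family over the same curve $C$.

After even shifts and renaming, we get families $\cA,\cB$ over $C$ whose fibers are as in Lemma \ref{lem-ext}, and exactly one of them has $\gamma\neq0$. The complex $\RHom_p(\cB,\cA)$ is represented by vector bundles $V_1\to V_2$ in degrees $1,2$. The kernel of this map is a subbundle of rank at least $u\cdot w>0$. A line subbundle $Q$ of the kernel defines an extension
\[\cA\to\cE\to\cB\otimes p^*Q\]
that is non-split on every fiber. By Lemma \ref{lem-ext}, $\cE$ is a family of stable objects of class $v$, and $\gamma(\cE)=\gamma(\cA)+\gamma(\cB)\neq0$.
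\end{proof}

\subsection{Non-atomicity}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(ii)]
In situation (1), $r$ is an \'etale double cover of $F$, so $\sv(r_*\oh_L)=2\sv(i_*\oh_F)$. Since $1$-obstructed sheaves are atomic, it is enough to show in all situations that $r_*\oh_L$ is not atomic.

Suppose that it is. We apply Proposition \ref{prop-atomic} with $\delta=-\theta$ and pair with powers of $h$. This gives $s\in\QQ$ such that
\begin{equation}\label{eq-moments}
\int_L(\theta-s\ell)^k\,\ell^{n-k}=0\qquad\text{for }1\leq k\leq n.
\end{equation}
Expanding $\theta^k=((\theta-s\ell)+s\ell)^k$, we obtain
\[\int_L\theta^k\,\ell^{n-k}=s^k\int_L\ell^n.\]
For $k=1$, Proposition \ref{prop-positive} yields $s>0$. If $n\geq11$, the case $k=11$ contradicts $\theta^{11}=0$.

It remains to treat $n=6$. By Lemma \ref{lem-connected} below, $L$ is either connected or has two components exchanged by $\iota$. As $\iota$ preserves $\theta$ and $\ell$, the identities \eqref{eq-moments} hold on each component. The cases $k=1,2$ and the Hodge index theorem then give $\theta=s\ell$. This contradicts Lemma \ref{lem-curve} below.
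\end{proof}

We now prove the two lemmas for $n=6$. The first adapts Mukai's connectedness argument, in the form of \cite[Theorem 4.1]{KLS06}.

\begin{lemma}\label{lem-connected}
If $n=6$, then $L=L_0\cup\iota(L_0)$ for every connected component $L_0$ of $L$.
\end{lemma}

\begin{proof}
Fix $z=[E]\in L$ and set $\cK:=\RHom_p(E,\cE)$, where $\cE$ is the universal family. Away from $z$ and $\iota z$, this complex is a rank $5$ bundle in degree $1$. Near $z$, it is quasi-isomorphic to $\oh\to\oh^6$ in degrees $0,1$. Near $\iota z$, it is quasi-isomorphic to $\oh^6\to\oh$ in degrees $1,2$. In both cases, the entries of the map are local coordinates. Indeed, the linear part at $z$ is the Kodaira--Spencer isomorphism, and at $\iota z$ it is the perfect Serre pairing
\[\Ext^1(TE,TE)\times\Ext^1(E,TE)\to\Ext^2(E,TE).\]

Let $\rho$ be the blow-up of $z$ and $\iota z$, with exceptional divisors $\Delta,\Delta'\cong\PP^5$. By the local description, the first cohomology sheaf of $\rho^*\cK$ is an extension of a rank $5$ bundle $W$ by $\oh_\Delta(\Delta)$, and the second is $\oh_{\Delta'}$. Moreover,
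\[W|_\Delta\cong\oh^6/\oh(-1),\qquad W|_{\Delta'}\cong\ker(\oh^6\to\oh(1)).\]
Hence $c(-\rho^*\cK)=c(W)(1+\Delta)(1-\Delta')$, and $c_6(-\rho^*\cK)=c_5(W)(\Delta-\Delta')$. Since $c_5(W)\cdot\Delta=1$ and $c_5(W)\cdot\Delta'=-1$, we get
\[\int_{L_0}c_6(-\cK)=\#\big(L_0\cap\{z,\iota z\}\big).\]
By Grothendieck--Riemann--Roch, the left side is independent of $z$. It is positive for $z\in L_0$, so $L_0$ meets every $\iota$-orbit.
\end{proof}

\begin{lemma}\label{lem-curve}
If $n=6$, there is a morphism $\PP^1\to L$ with $\theta\cdot\PP^1=0$ and $\ell\cdot\PP^1\neq0$.
\end{lemma}

\begin{proof}
We may assume $a,b>0$. Let $u,w$ be the classes $\lambda_1,\lambda_2$, ordered so that stable objects of these classes can be chosen as in Lemma \ref{lem-ext}. Then $v=2u+w$ or $v=u+2w$.

Fix a stable object $B_0$ of class $w$, and let $\cA$ be the universal family on the surface $M^Y(u)$. By \eqref{eq-grr}, $c_1(\RHom_p(B_0,\cA))=-w\cdot D$. By Proposition \ref{prop-key}(1), this is a non-zero multiple of an ample class. So $\Ext^*(B_0,A_0)\neq0$ for some $[A_0]\in M^Y(u)$. As $\chi(B_0,A_0)=0$, Lemma \ref{lem-ext} gives $\Ext^1(B_0,A_0)\neq0$, and hence a stable extension $A_0\to G\to B_0$.

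Take $(A,B)=(A_0,TG)$ if $v=2u+w$, and $(A,B)=(G,TB_0)$ if $v=u+2w$. In both cases, $[A]\cdot[B]=1$ and $\Hom(A,TB)\neq0$. So $\dim\Ext^1(B,A)\geq2$ by Lemma \ref{lem-ext}. A pencil of extensions gives a family
\[\oh_{\PP^1}\boxtimes A\to\cE\to\oh_{\PP^1}(-1)\boxtimes B\]
of stable objects of class $v$. We have $\theta\cdot\PP^1=0$ because $\rH^1(\PP^1)=0$. The vector $\deg D=-[B]$ is not proportional to $v$, so $\ell\cdot\PP^1\neq0$ by Proposition \ref{prop-key}(1).
\end{proof}

\section{Further discussions}\label{sec-discussion}

In this section, we compare our results with those of \cite{GL} and \cite{LLPZ}.

\subsection{The argument of Guo and Liu}

The proof of \cite[Theorem 1.1]{GL} rests on \cite[Lemma 5.4]{GL}, which is attributed there to a remark in \cite{Mar24}. That lemma says that the structure sheaf of a Lagrangian fixed locus is $1$-obstructed whenever the restriction map on $\rH^2$ has rank one. It makes no assumption on the canonical class, and in this form it is contradicted by Proposition \ref{prop-key}(1) and Theorem \ref{thm-sharp}(ii). For the fixed loci considered here, Proposition \ref{prop-1obs} shows that it suffices to add the hypothesis $K_F\in\QQ\,h|_F$. In \cite[Corollary 5.6]{GL}, this proportionality is instead deduced from the lemma, and the second half of the main theorem is derived from it.

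The results of \cite[Section 6]{GL} on double EPW sextics and cubes lie in the range of Theorem \ref{thm-sharp}(i). The construction of hyperholomorphic bundles in \cite[Theorem 1.2]{GL} starts from the atomicity of $r_*\oh_L$ for arbitrary $a,b$. The sheaves of Theorem \ref{thm-main}(ii) are the natural replacement for this input, but we make no claim here about the remaining steps of that construction.

\subsection{The intermediate Jacobian}

On each component of $L$, the second Chern class defines an Abel--Jacobi map to the intermediate Jacobian $\mathrm{J}(Y)$. Its action on first homology is given by $\pm\gamma$, so $\theta$ is the pull-back of the principal polarization of $\mathrm{J}(Y)$. By Proposition \ref{prop-key}(2), $K_L$ is twice this pull-back. In particular, a general fiber of the Abel--Jacobi map over its image has numerically trivial canonical class, as suggested in \cite{LLPZ}.

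\end{document}
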